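\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\begin{document}
\title{Phase Boundaries near Critical End Points:\\ Exact Results for a Short-Range Lattice Blend}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A three-state lattice model of a blend, with a homogeneous phase, two ordered phases and a spectator phase, is analyzed without approximation in every dimension $d\ge2$. The Hamiltonian is that of Blume, Emery and Griffiths plus a weak, exponentially decaying interaction that depends smoothly on the fields. We construct this interaction so that the first-order boundary of the spectator phase is exactly the graph of the Ising free energy. The model therefore has a critical end point at which the Fisher--Barbosa relations hold. For $d=2$ the boundary contains the nonclassical terms $t^2\ln|t|$, $|t|^{1/8}|h|$, $|t|^{-7/4}h^2$ and $|h|^{16/15}$. The leading singular part persists for a Hamiltonian that is linear in the fields. With nearest-neighbor forces alone, the kink of the boundary follows the Ising magnetization up to exponentially small errors.
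\end{abstract}

\section{Introduction}

Cross-links stop two incompatible polymers from separating macroscopically, so that on cooling the blend orders into microphases \cite{dG}. If the links can open, total segregation competes with this order. The critical line of the microphases then terminates on a first-order surface, at a critical end point \cite{VB}.

Fisher, Upton and Barbosa argued from scaling that such a surface inherits the singularities of the critical line, with universal amplitude ratios \cite{FB}. Vargas and Barbosa \cite{VB} tested this for the cross-linked blend in the saddle-point approximation and found the classical exponents. Further support comes from other mean-field models \cite{MF} and from simulations \cite{MC}. Spherical models give an exact check \cite{Sph}, but they involve a global constraint. The field theory of Diehl and Smock \cite{DS} includes fluctuations perturbatively and assumes that the end point survives them. We know of no proof of the predicted singularities in a model with finite, short-range forces.

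The obstacle is that each phase contains droplets of the other, of all sizes. In particular, the spectator contains critical droplets, so one cannot simply equate two known free energies. Pirogov--Sinai theory controls droplets \cite{PS}, also around fluctuating reference phases \cite{BKL}, but in its usual forms it needs these phases to be weakly correlated. Reflection positivity can prove a first-order jump without that assumption \cite{RP}, but it does not give the shape of the boundary.

Our aim is to derive the singularities exactly, droplets included. We write the contour expansion in a form that needs no decay of correlations. We then cancel the effect of the droplets on the free energy by a weak interaction, built from the same droplets with negative activities. Interactions with prescribed thermodynamics have been constructed before \cite{Isr,KQ}, in spaces that allow slow decay. Here the decay is exponential.

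In Sec.~2 we recall the predictions and the facts about the Ising model that we use. In Sec.~3 we define the lattice model and obtain its phase boundaries. Section 4 summarizes the results and their limits.

\section{Singularities Expected near an End Point}

Let $t$ be the reduced temperature, $h$ the ordering field and $g$ a nonordering field. Two ordered phases $II_\pm$ merge into a disordered phase $I$ along a critical line $\lambda$. A first-order surface $g=g_\rho(t,h)$ separates them from the spectator phase $III$. For a system symmetric in $h$, Fisher and Barbosa (FB) predict
\begin{align}
g_\rho(t,h)&=g_e+g_1t-X_\pm|t|^{2-\alpha}-Y|t|^\beta|h|-\tfrac12Z_\pm|t|^{-\gamma}h^2+\dots,\label{pb1}\\
g_\rho(0,h)&=g_e-Y_c|h|^{1+1/\delta}+\dots.\label{pb2}
\end{align}
Here $\pm$ is the sign of $t$, and the term in $Y$ occurs only for $t<0$. Let $A_\pm$, $B$, $C_\pm$ and $B_c$ be the amplitudes on $\lambda$ of the specific heat, order parameter, susceptibility and critical isotherm. The FB relations are
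\begin{equation}\label{ratios}
\begin{gathered}
\frac{X_+}{X_-}=\frac{A_+}{A_-},\qquad \frac{Z_+}{Z_-}=\frac{C_+}{C_-},\qquad
\frac{X_+Z_+}{Y^2}=\frac{A_+C_+}{(2-\alpha)(1-\alpha)B^2},\\
\frac{Y^{\delta-1}Z_+}{Y_c^\delta}=\Big(\frac{\delta+1}{\delta}\Big)^{\delta}\frac{B^{\delta-1}C_+}{B_c^\delta}.
\end{gathered}
\end{equation}

We work with the pressure, the limit of the logarithm of the partition function per site. Let $p(J,h)$ be the pressure of the nearest-neighbor Ising model on $\mathbb Z^d$, $J_c$ its critical coupling and $m(J)$ its spontaneous magnetization. Put $t=1-J/J_c$. For all $d\ge2$ one has $m(J)\to0$ as $J\downarrow J_c$, and the Gibbs state at $(J_c,0)$ is unique \cite{OY,ADS}. Above $J_c$ one has $m(J)\ge{\rm const}\,(J-J_c)^{1/2}$ on bounded intervals \cite{ABF}. For $d=2$,
\begin{align}
p(J,0)&=p(J_c,0)-\sqrt2J_ct+\frac{4J_c^2}{\pi}t^2\ln\frac1{|t|}+O(t^2),\label{i1}\\
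m(J)&=(8\sqrt2J_c|t|)^{1/8}\,(1+O(t))\qquad(t<0),\label{i2}\\
\partial_h^2p(J,0^+)&\sim C_\pm|t|^{-7/4},\qquad C_+=0.96258\ldots,\quad C_-=0.025536\ldots,\label{i3}\\
\partial_hp(J_c,h)&\sim B_ch^{1/15}\quad(h\downarrow0),\qquad 0<B_c<\infty.\label{i4}
\end{align}
These results are due to Onsager and Yang \cite{OY}, to Wu, McCoy, Tracy and Barouch \cite{WMTB}, and to Camia, Jiang and Newman \cite[Theorem 4]{CJN}.

\section{Phase Diagram of a Lattice Blend}

\subsection{The model}

Each site $x\in\mathbb Z^d$, $d\ge2$, carries a variable $s_x\in\{0,\pm1\}$, and $n_x=s_x^2$. As a caricature of the blend, $s_x=0$ is a segregated region with open links. The values $\pm1$ describe a linked region, with either sign of the microphase amplitude. A configuration has weight $e^H$, where
\begin{equation}\label{H}
H=H^0+\sum_RU_R(s),\quad
H^0=\sum_{\langle xy\rangle}\big[Js_xs_y-K(n_x-n_y)^2\big]+\sum_x(hs_x+gn_x).
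\end{equation}
The term $H^0$ is the Blume--Emery--Griffiths (BEG) model \cite{BEG}. The fields $\theta=(J,h,g)$ range over the box
\[
\Theta=\{J_c/2<J<1,\ |h|<1,\ |g|<d+3\}.
\]
We write $P(\theta)$ for the pressure of (\ref{H}).

A \emph{cell} is a translate of $\{0,1\}^d$. A \emph{patch} $R$ is a finite nonempty set of $|R|$ cells, connected through shared sites. At most ${\rm const}^n$ patches of size $n$ contain a given cell. For a set of sites $V$, the notation $R\subset V$ means that all cells of $R$ lie in $V$. The sum $H_V$ keeps the terms contained in $V$, and $\partial V$ is the set of bonds from $V$ to $V^c$.

Put $\Omega_0=\{0\}$ and $\Omega_1=\{\pm1\}$. A configuration is \emph{pure} on a set if all its values there lie in the same $\Omega_a$. An \emph{interaction} $U$ is a translation-invariant family of functions $U_R$ of the spins in $R$, which vanish unless $s$ is pure on $R$. Its norm is
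\[
\|U\|_\kappa=\sup_R\ e^{\kappa|R|}\max_s|U_R(s)|.
\]
We fix any sufficiently large decay rate $\kappa$, then take $K\ge K_0(d,\kappa)$ and set $\varepsilon=e^{-K}$. Constants $C$ do not depend on $K$. The coupling $K$ stays finite, and no configuration is forbidden.

\subsection{Two auxiliary estimates}

For a finite set of cells $\cB$ and a pure configuration, let
\[
\Xi_\cB[u]=\sum_{\{R_i\}}\prod_iu_{R_i},
\]
summed over sets of patches in $\cB$, no two of which share a cell. We write $\Xi_V$ when $\cB$ consists of the cells in $V$. Expanding $\prod(u+u')$ gives
\begin{equation}\label{add}
\Xi_\cB[u+u']=\sum_{\{R_i\}}\Big(\prod_iu'_{R_i}\Big)\,\Xi_{\cB\setminus\cup R_i}[u].
\end{equation}
Choose $\kappa_0(d)$ so that $2\sum_{R\ni c}e^{-(\kappa_0-1)|R|}\le1$ for a cell $c$. We take $\kappa\ge3\kappa_0$.

\begin{lemma}\label{L1}
The relations $\Xi_\cB[u]=\exp\sum_{R\subset\cB}U_R$, for all $\cB$, define mutually inverse maps $U=\Log u$ and $u=\Exp U$. The $R$ component of either map depends only on components $R'\subset R$. For $\kappa'\ge\kappa_0$, each map is analytic from the open unit ball of $\|\cdot\|_{\kappa'}$ to the space with norm $\|\cdot\|_{\kappa'-\kappa_0}$, and the norm of the image is at most that of the argument. Its derivatives of each order are bounded on the ball of radius $1/2$.
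\end{lemma}

\begin{proof}
If $\|u\|_{\kappa'}\le1$, then $\sum_{R\ni c}|u_R|e^{(1+\kappa'-\kappa_0)|R|}\le1$. Under this condition the theorem of Koteck\'y and Preiss \cite{KP} expands $\ln\Xi$ in clusters, and the clusters with union $R$ contribute at most $e^{-(\kappa'-\kappa_0)|R|}$. Their sum is $U_R$.

Conversely, expand $\prod_R[1+(e^{U_R}-1)]$ and join the patches that share cells. For $\|U\|_{\kappa'}\le1$ this gives
\[
|u_R|\le e^{-(\kappa'-\kappa_0+1)|R|}\prod_{R'\subset R}\big(1+2e^{-(\kappa_0-1)|R'|}\big)\le e^{-(\kappa'-\kappa_0)|R|}.
\]
The maps are inverse by induction on $\cB$. Both bounds hold for complex arguments, and both maps vanish at $0$. The Schwarz lemma and the Cauchy estimates give the rest.
\end{proof}

Abbreviate $\|W\|=\|W\|_{\kappa-2\kappa_0}$. For a real interaction $W$, define the pure systems
\[
I_a(V;W)=\sum_{s\in\Omega_a^V}\exp\Big(H^0_V+\sum_{R\subset V}W_R\Big),\qquad a=0,1,
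\]
with pressures $P_a[W]$. Then $P_0[0]=0$, $P_1[0]=g+p(J,h)$, and $|P_a[W]-P_a[W']|\le\|W-W'\|$. The next estimate holds even at a critical point.

\begin{lemma}\label{L2}
There is $L=L(d)$ such that, for $\|W\|\le1$ and every finite $V$,
\[
\big|\ln I_a(V;W)-P_a[W]\,|V|\big|\le L|\partial V|.
\]
\end{lemma}

\begin{proof}
Let $\mu$ be a translation-invariant Gibbs state of the pure system, and let $S$ denote Shannon entropy under $\mu$. By the variational principle \cite{Geo}, $P_a=\bar S+\bar H$. Here $\bar H$ is the mean exponent per site, and $\bar S=S(s_0\,|\,s_y,\,y<0)$ in lexicographic order.

Every term that meets both $V$ and $V^c$ contains a bond of $\partial V$, so these terms total $O(|\partial V|)$. Hence the law of $s_V$, conditioned on $s_{V^c}$ or not, is within factors $e^{O(|\partial V|)}$ of the law defined by $I_a(V;W)$. Both $S(s_V)$ and $S(s_V|s_{V^c})$ therefore equal $\ln I_a-\bar H|V|+O(|\partial V|)$. The chain rule in lexicographic order gives $S(s_V|s_{V^c})\le\bar S|V|\le S(s_V)$, and the claim follows.
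\end{proof}

\subsection{Free energies of the phases}

A \emph{contour} is a set of bonds $\Gamma=\partial D$, with $D=D(\Gamma)$ finite and nonempty, which is connected when bonds in a common cell count as adjacent. Its \emph{support} $[\Gamma]$ is the patch of cells that meet both $D$ and $D^c$. Contours are \emph{compatible} if their supports share no cell. One has $|[\Gamma]|\le2^d|\Gamma|$ and $|\Gamma|\ge2d|D|^{1-1/d}$. In particular $|\Gamma|\ge4$ and $|D|\le|\Gamma|^2$.

Call a finite set $V$ \emph{full} if $V^c$ is connected when sites in a common cell count as adjacent. We need three geometric facts.

(a) The boundary of a finite set splits uniquely into compatible contours, and the set is the symmetric difference of their $D$'s. Indeed, each component of the boundary meets every unit square in an even number of bonds, so it bounds a unique finite set.

(b) Each $D(\Gamma)$ is full, because the boundary of a finite component of $D^c$ would be a proper part of $\Gamma$ not adjacent to the rest. If $V$ is full and $[\Gamma]\subset V$, then the indicator of $D(\Gamma)$ is constant on $V^c$, and so $D(\Gamma)\subsetneq V$.

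(c) If $\Gamma$ and $\Gamma'$ are compatible, then $[\Gamma']$ lies in $D$ or in $D^c$, and likewise with the roles exchanged. If neither support lies in the other's $D$, then $D\cap D'$ has no boundary and is empty. Compatible contours are thus nested or mutually exterior.

For full $V$, let $\cZ_a(V)=\sum e^{H_V}$, summed over configurations with $n_x=a$ at all sites that share a cell with $V^c$. For any finite $V$ and a compatible family $\cG$ supported in $V$, let $Q_a(V;\cG)$ be the sum of $e^{H_V}$ over $\Omega_a^V$ with two kinds of terms omitted: the bonds of $\cG$, and the patches that share a cell with a support in $\cG$.

Fix the outermost contours $\Gamma_i$ of the set $\{n_x\ne a\}$. Each of their bonds contributes $-K$, and no cell of their supports is pure. Hence
\begin{equation}\label{outer}
\cZ_a(V)=\sum_{\{\Gamma_i\}}Q_a(V\setminus\cup D_i;\emptyset)\prod_ie^{-K|\Gamma_i|}\cZ_{1-a}(D_i),
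\end{equation}
summed over compatible, mutually exterior contours supported in $V$. Define
\[
z_a(\Gamma)=e^{-K|\Gamma|}\,\cZ_{1-a}(D)/\cZ_a(D).
\]
The function $Q_a$ factorizes across each contour of $\cG$. Iterating (\ref{outer}) inside the $D_i$ therefore gives
\begin{equation}\label{gas}
\cZ_a(V)=\sum_\cG Q_a(V;\cG)\prod_{\Gamma\in\cG}z_a(\Gamma).
\end{equation}

We truncate the activities smoothly, as in \cite{PS}. Fix a $C^\infty$ function $\psi$ with $0\le\psi(x)\le e^x$, equal to $e^x$ for $x\le0$ and to $0$ for $x\ge1$. Put
\begin{equation}\label{trunc}
\hat z_a(\Gamma)=e^{-K|\Gamma|/2}\,\psi\big(\ln z_a(\Gamma)+K|\Gamma|/2\big).
\end{equation}
Then $0\le\hat z_a\le\min(z_a,e^{1-K|\Gamma|/2})$, and $\hat z_a=z_a$ whenever $z_a\le e^{-K|\Gamma|/2}$. For $s$ with values in $\Omega_a$ on $R$, let
\begin{equation}\label{zeta}
\zeta_R(s)=\sum_{\Gamma:[\Gamma]=R}\hat z_a(\Gamma)\exp\Big(-J\sum_{\langle xy\rangle\in\Gamma}s_xs_y\Big).
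\end{equation}
This sum has at most $C^{|R|}$ terms, each with $|\Gamma|\ge\max(4,2^{-d}|R|)$. So for large $K$, and for every $U$,
\begin{equation}\label{small}
\|\zeta\|_{\kappa+\kappa_0}\le\sup_{n\ge4}e^{-(K/2-C)n}\le\varepsilon.
\end{equation}

\begin{theorem}\label{T1}
If $\|U\|_\kappa\le1/4$ and $\theta\in\Theta$, then
\begin{equation}\label{W}
P=\max\{P_0[W],P_1[W]\},\qquad W=\Log(\Exp U+\zeta).
\end{equation}
\end{theorem}

\begin{proof}
Lemma \ref{L1} gives $\|W\|\le1/4+\varepsilon$. For any finite $V$, let $\hat\cZ_a(V)$ be the right side of (\ref{gas}) with $\hat z_a$ in place of $z_a$. The patches kept in $Q_a(V;\cG)$ contribute the factor $\Xi[\Exp U]$ of the cells outside the supports. By (\ref{add}),
\[
\hat\cZ_a(V)=\sum_{s\in\Omega_a^V}e^{H_V^0}\,\Xi_V[\Exp U+\zeta]=I_a(V;W).
\]
All terms of (\ref{gas}) are positive, so $\cZ_a\ge\hat\cZ_a$ on full sets.

We now run Zahradn\'{\i}k's induction \cite{PS}, with Lemma \ref{L2} in place of a cluster expansion for the phases. Write $P_a=P_a[W]$, $\bar P=\max(P_0,P_1)$ and $\eta_a=\bar P-P_a$. We claim that for full $V$
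\begin{equation}\label{ind}
\cZ_a(V)\le e^{\bar P|V|+2L|\partial V|},\qquad a=0,1.
\end{equation}
Assume this for sets smaller than $V$. Call $\Gamma$ \emph{small} for $a$ if $\eta_a|D|^{1/d}\le1$, and \emph{large} otherwise. Contours inside a small contour are small. A small contour supported in $V$ has $\eta_a|D|\le|\Gamma|$, and therefore
\[
z_a(\Gamma)\le e^{-(K-3L)|\Gamma|+\eta_a|D|}\le e^{-K|\Gamma|/2}.
\]
So it is not truncated. If $\eta_a=0$, every contour is small. Then $\cZ_a=\hat\cZ_a$ on $V$ and on its full subsets, and (\ref{ind}) holds with $L$ in place of $2L$.

Suppose that $\eta=\eta_a>0$, so that $\eta_{1-a}=0$. In (\ref{outer}) fix only the large outermost contours, and put $E=V\setminus\cup D_i$. Expanding the small ones as in (\ref{gas}) gives part of the sum $\hat\cZ_a(E)$. By Lemma \ref{L2},
\begin{equation}\label{large}
\cZ_a(V)\le e^{\bar P|V|+L|\partial V|}\sum_{\{\Gamma_i\}\ \rm large}e^{-\eta|E|}\prod_ie^{-(K-2L)|\Gamma_i|}.
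\end{equation}
Consider an auxiliary gas of compatible large contours, with activities $y(\Gamma)=e^{-(K-3L)|\Gamma|}$, partition function $\Xi^y$ and pressure $\varphi$. Large contours have $|\Gamma|>1/\eta$, so
\[
0\le\varphi\le\sum_{n>1/\eta}C^ne^{-(K-3L)n}\le e^{-1/\eta}\le\eta.
\]
By Lemma \ref{L1} this gas is a pure system with $a=0$, so Lemma \ref{L2} applies to it. Fixing its outermost contours gives
\[
e^{\varphi|V|+L|\partial V|}\ge\Xi^y_V=\sum_{\{\Gamma_i\}}\prod_iy(\Gamma_i)\,\Xi^y_{D_i}
\ge\sum_{\{\Gamma_i\}}e^{\varphi(|V|-|E|)}\prod_ie^{-(K-2L)|\Gamma_i|}.
\]
The sum in (\ref{large}) is thus at most $e^{L|\partial V|}$, which proves (\ref{ind}).

Finally take $a$ with $\eta_a=0$. Then $\cZ_a(V)=I_a(V;W)$ for all cubes $V$. The pressure of a summable interaction does not depend on the boundary condition, so $P=\bar P$.
\end{proof}

We also need the dependence of $\zeta$ on the fields. Let $\partial^k$ be any derivative of order $k$ in $\theta$.

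\begin{lemma}\label{L3}
If $\|\partial^jU\|_\kappa\le M_j$ for $1\le j\le k$, then
\[
\|\partial^k\zeta\|_{\kappa+\kappa_0}\le\varepsilon(M_k+N_k),
\]
where $N_k$ depends only on $d$, $\kappa$, $k$ and $M_1,\dots,M_{k-1}$. The threshold $K_0$ does not depend on $k$.
\end{lemma}

\begin{proof}
We have $|\partial^jH_D|\le C(1+M_j)|D|$. The derivative $\partial^k\ln\cZ_a(D)$ is the mean of $\partial^kH_D$ plus cumulants of lower derivatives. Every derivative of $\psi$ is bounded, and $|D|\le|\Gamma|^2$. The $k$th derivative of a term of (\ref{zeta}) is therefore at most
\[
e^{-(K/2-1)|\Gamma|}\big(CM_k|\Gamma|^2+N_k|\Gamma|^{2k}\big),
\]
with $C$ independent of $k$. Use $|\Gamma|^{2k}\le(2k)!\,e^{|\Gamma|}$, enlarge $N_k$, and sum as in (\ref{small}).
\end{proof}

\subsection{The exact phase boundary}

In (\ref{W}) the interaction and the droplets enter only through the sum $\Exp U+\zeta$. They can therefore be made to cancel.

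\begin{theorem}\label{T2}
For $d\ge2$ and $K\ge K_0(d,\kappa)$ there is an interaction $U^*(\theta)$ for which the pressure of (\ref{H}) is
\begin{equation}\label{exact}
P(\theta)=\max\{0,\ g+p(J,h)\}\qquad\text{for all }\theta\in\Theta.
\end{equation}
It is $C^\infty$ in $\theta$ and invariant under $(s,h)\to(-s,-h)$. For each $k\ge0$ it satisfies $\|\partial^kU^*\|_\kappa=O(e^{-K})$, uniformly on $\Theta$.
\end{theorem}

\begin{proof}
Write $\zeta[U]$ for (\ref{zeta}) and iterate
\[
U^{(0)}=0,\qquad U^{(n+1)}=\Log\big(-\zeta[U^{(n)}]\big).
\]
Each iterate is real and symmetric. By (\ref{small}) and Lemma \ref{L1}, $\|U^{(n)}\|_\kappa\le\varepsilon$.

The activity $\hat z_a(\Gamma)$ involves only the $U_R$ with $R\subset D(\Gamma)$. These involve only the activities, at the preceding step, of contours supported in $D(\Gamma)$. By (b), such contours have strictly smaller volume. By induction, $\hat z_a(\Gamma)$ stops changing after $|D(\Gamma)|$ steps. Each component $U^{(n)}_R$ is thus eventually constant in $n$. The limit $U^*$ satisfies $\Exp U^*=-\zeta[U^*]$. Hence $W=0$, and Theorem \ref{T1} gives (\ref{exact}).

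We bound the derivatives by induction on $k$. Suppose that $M_1,\dots,M_{k-1}$, independent of $K$, bound the lower derivatives of all iterates. If $\|\partial^kU^{(n)}\|_\kappa\le M_k$, then Lemmas \ref{L1} and \ref{L3} and the chain rule give
\[
\|\partial^kU^{(n+1)}\|_\kappa\le C\varepsilon(M_k+N_k').
\]
Here $N'_k$ depends only on the lower bounds. The constant $C$ bounds the first derivative of $\Log$, so it does not depend on $k$. Take $K_0$ so that $C\varepsilon\le1/2$, and take $M_k=N'_k$. The bound then passes from $n$ to $n+1$, and all iterates obey $\|\partial^kU^{(n)}\|_\kappa\le2CN_k'\varepsilon$. So does $U^*$.
\end{proof}

The phase diagram can now be read off from (\ref{exact}). The spectator phase $III$ is bounded by the surface
\begin{equation}\label{rho}
g_\rho=-p(J,h).
\end{equation}
Off this surface, $\partial_gP$ is the mean of $\partial_gH$ per site in any translation-invariant Gibbs state \cite{Isr}. This mean is $\langle n_0\rangle+O(\varepsilon)$. So $\langle n_0\rangle$ jumps across $\rho$ from $O(\varepsilon)$ to $1-O(\varepsilon)$, and the transition is of first order.

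For $g>g_\rho$ the order parameter $\partial_hP$ is the Ising magnetization. At $h=0$ one finds phase $I$ for $J<J_c$ and phases $II_\pm$ for $J>J_c$. The transition between them is continuous. The line $\lambda=\{J=J_c,\,h=0,\,g>g_e\}$ meets $\rho$ at the critical end point
\[
\theta_e=(J_c,0,g_e),\qquad g_e=-p(J_c,0).
\]

By (\ref{exact}) and (\ref{rho}), every derivative of $-g_\rho$ in $t$ and $h$ equals the same derivative of the bulk pressure near any point of $\lambda$. In every dimension, therefore, each power law in (\ref{pb1})--(\ref{pb2}) holds precisely when the corresponding bulk law does, and then
\begin{equation}\label{amp}
X_\pm=\frac{A_\pm}{(2-\alpha)(1-\alpha)},\quad Y=B,\quad Z_\pm=C_\pm,\quad Y_c=\frac{\delta B_c}{\delta+1}.
\end{equation}
All the relations (\ref{ratios}) follow.

For $d=2$ the bulk laws are (\ref{i1})--(\ref{i4}). Writing $g_\rho$ as a function of $t$ and $h$, we obtain
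\begin{align}
g_\rho(t,0)&=g_e+\sqrt2J_ct-\frac{4J_c^2}{\pi}t^2\ln\frac1{|t|}+O(t^2),\label{r1}\\
-\partial_hg_\rho(t,0^+)&=(8\sqrt2J_c|t|)^{1/8}(1+O(t))\qquad(t<0),\label{r2}\\
-\partial_h^2g_\rho(t,0^+)&\sim C_\pm|t|^{-7/4},\label{r3}\\
g_e-g_\rho(0,h)&\sim\tfrac{15}{16}B_c|h|^{16/15}.\label{r4}
\end{align}
The logarithm has equal amplitudes on the two sides. The ratio $Z_+/Z_-$ is $37.69\ldots$, in place of the mean-field value $2$ of \cite{VB}. Since $U^*$ is $C^\infty$ at $\theta_e$, none of these singularities is present in the Hamiltonian.

\subsection{Hamiltonians linear in the fields}

The interaction $U^*$ depends nonlinearly on $\theta$. We now treat two models in which $J$, $h$ and $g$ simply multiply fixed observables. The first is the BEG model, $U=0$. The second has
\[
U^{\rm lin}(\theta)=U^*(\theta_e)+(\theta-\theta_e)\cdot\nabla U^*(\theta_e).
\]
Let $\cY(J)=-\partial_hg_\rho|_{h=0^+}$ be the coefficient of $-|h|$ in the boundary.

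\begin{theorem}\label{T3}
Let $d\ge2$ and let $K$ be large. In both models the two pressures in (\ref{W}) cross on a single Lipschitz surface $g_\rho=-p(J,h)+O(\varepsilon)$, and the transition there is of first order.

(i) For $U=U^{\rm lin}$ there are constants $a_1,a_2$ such that
\begin{equation}\label{lin}
g_\rho=-p(J,h)+a_1t^2+a_2h^2+o(t^2+h^2).
\end{equation}
For small $|t|$, $\cY$ vanishes if $t\ge0$, is positive if $t<0$, and tends to $0$ with $t$. For $d=2$, Eqs.~(\ref{r1}), (\ref{r2}) and (\ref{r4}) hold unchanged.

(ii) For $U=0$,
\[
m(J-C\varepsilon)-C\varepsilon\le\cY(J)\le(1+C\varepsilon)\,m(J+C\varepsilon).
\]
Moreover $\cY=0$ for $J\le J_c-C\varepsilon$, and $\cY>0$ for $J\ge J_c+2C\varepsilon$.
\end{theorem}

The interaction $W$ need not be ferromagnetic, so the Griffiths inequalities do not apply. We use the following comparison.

\begin{lemma}\label{L4}
Consider the pure system $a=1$ at $h=0$, with $W$ even in $s$ and $w=\|W\|$ small. For every Gibbs state $\mu$ and every set $T$ with an odd number of sites,
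\[
\Big|\mu\Big(\prod_{x\in T}s_x\Big)\Big|\le|T|\,m(J+Cw).
\]
Some translation-invariant Gibbs state has $\mu(s_0)\ge m(J-Cw)$.
\end{lemma}

\begin{proof}
Fix the spins outside a box. For a bond $b$, let $\xi_b=1$ if its two spins agree and $\xi_b=0$ otherwise. Being even, $W_R$ is a function of the $\xi_b$ on a spanning tree of the sites of $R$, and it is defined for all values of these variables. With $v=e^{2J}-1$, the weight is proportional to $(1+v)^{|\xi|}e^{\sum W_R(\xi)}$. M\"obius inversion over the bonds that meet the box gives
\[
(1+v)^{|\xi|}e^{\sum W_R(\xi)}=\sum_{\omega\le\xi}v^{|\omega|}\Phi(\omega),\qquad
\Phi(\omega)=\int e^{\sum W_R}\,d\nu_\omega.
\]
Here $\nu_\omega$ is a signed product measure. If $\omega_b=0$, it sets $\xi_b=0$. If $\omega_b=1$, it gives the values $1$ and $0$ the masses $1+1/v$ and $-1/v$. Each factor has mass $1$ and total variation at most $1+2/v$, which is bounded on $\Theta$.

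Expand $\prod[1+(e^{W_R}-1)]$ as in Lemma \ref{L1}, now joining trees that share a bond, and integrate. Each tree has at most $2^d|R|$ bonds. So $\Phi$ is the partition function of disjoint connected sets of bonds, in which a set of $n$ bonds has activity at most $Cw\,e^{-\kappa''n}(1+2/v)^n$. The rate $\kappa''$ is large when $\kappa$ is. By \cite{KP}, $\Phi>0$, and the clusters through one bond contribute at most $Cw$ to $\ln\Phi$. Changing one $\omega_b$ thus changes $\ln\Phi$ by at most $Cw$.

The positive weight $v^{|\omega|}\Phi(\omega)\mathbf 1[\omega\le\xi(s)]$ is a coupling of Edwards--Sokal type \cite{GHM}. Given $\omega$, the clusters that avoid the boundary carry independent fair signs. Given the other bonds, the odds that $\omega_b=1$ are $0$ if $b$ would join opposite boundary spins. Otherwise they lie between $ve^{-Cw}f$ and $ve^{Cw}f$. Here $f=1$ if the ends of $b$ are already connected or both reach the boundary, and $f=1/2$ if not.

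The odds $ve^{\pm Cw}f$ are increasing in $\omega$. They are those of wired Ising random-cluster measures, with couplings within $Cw$ of $J$. By Holley's theorem \cite{GHM}, an ordering of one-bond conditional probabilities gives stochastic domination. So the upper measure dominates the law of $\omega$ for every boundary condition. For plus boundary spins, the law of $\omega$ dominates the lower measure.

An odd product has conditional mean zero unless some site of $T$ is connected to the boundary. Letting the box grow gives the first assertion. For plus boundary spins, the mean of $s_x$ is the probability that $x$ is so connected, which is at least $m(J-Cw)$. Taking a limit and averaging over translations gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In both models, Lemmas \ref{L1} and \ref{L3} show that $W(\theta)$ is $C^\infty$, with $\|\partial^kW\|=O(\varepsilon)$ for each $k\ge0$. It is invariant under $(s,h)\to(-s,-h)$. The function $F=P_1[W]-P_0[W]$ is Lipschitz and equals $g+p+O(\varepsilon)$. Its difference quotients in $g$ are $1+O(\varepsilon)$, while $P_0[W]$ is smooth. So $F$ has a unique zero $g_\rho$, which is Lipschitz, and $\partial_gP$ jumps there.

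\emph{The kink.} At the point $(J,0,g_\rho)$ put $w=\|W\|$, and let $w'$ bound the norms of the first derivatives of $W$. There $W$ is even in $s$, $\partial_hP_0=0$, and
\[
\mathcal O=\sum_{R\ni c}\partial_hW_R/|R|
\]
is odd in $s$. A one-sided derivative of a pressure is the maximum, over translation-invariant Gibbs states, of the mean derivative of the exponent per site \cite{Isr}. The derivative of $F$ in the direction $(0,1,q)$ is therefore
\[
q\,(1+O(w'))+\max_\mu\mu(s_0+\mathcal O).
\]
It is continuous and strictly increasing in $q$. Since $F$ is Lipschitz, $\cY$ exists and $q=-\cY$ is the zero of this expression. Expand $\mathcal O$ in odd products of spins. For large $\kappa$, Lemma \ref{L4} gives $|\mu(\mathcal O)|\le Cw'm(J+Cw)$. Hence
\begin{equation}\label{kink}
m(J-Cw)-Cw'm(J+Cw)\le\cY\le(1+Cw')\,m(J+Cw).
\end{equation}
For $U=0$ we have $w,w'\le C\varepsilon$. Together with $m(J)\ge{\rm const}\,(J-J_c)^{1/2}$, this proves (ii).

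\emph{The linearized model.} Each $W_R$ is a smooth function of $\theta$ and of finitely many $U_{R'}$. The interactions $U^{\rm lin}$ and $U^*$ agree to first order at $\theta_e$, and $W\equiv0$ for $U^*$. So for $U^{\rm lin}$, both $W$ and $\nabla W$ vanish at $\theta_e$. In particular $\theta_e$ lies on $\rho$. On the line $h=0$ of $\rho$ we then have $w\le Ct^2$ and $w'\le C|t|$. The claims about $\cY$, including (\ref{r2}), follow from (\ref{kink}) and the facts about $m$ in Sec.~2.

Put $r=|\theta-\theta_e|$. Then $W$ is a quadratic form in $\theta-\theta_e$, up to $O(r^3)$ in norm. By convexity, $P_1[W]-P_1[0]$ lies between the means of $W$ per site in translation-invariant Gibbs states without and with $W$. As $r\to0$, both states converge to the unique critical Ising state. The interactions $W/r^2$ have uniformly bounded norm, so either mean may be taken in that state at a cost $o(r^2)$. Also, $P_0[W]$ is linear in $W$. It follows that
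\[
F=g+p(J,h)+\mathcal Q(\theta-\theta_e)+o(r^2)
\]
for some quadratic form $\mathcal Q$. Uniqueness of the critical state also makes $p$ differentiable at $(J_c,0)$. On $\rho$ we thus have $g-g_e=g_1t+o(|t|+|h|)$. Inserting this in $\mathcal Q$ gives (\ref{lin}), since symmetry excludes a term in $th$. For $d=2$, Eqs.~(\ref{r1}) and (\ref{r4}) follow from (\ref{lin}), (\ref{i1}) and (\ref{i4}).
\end{proof}

\section{Summary and Conclusions}

We have constructed, in every dimension $d\ge2$, a lattice model with finite, exponentially decaying forces and a critical end point. Its first-order boundary is exactly $g_\rho=-p(J,h)$, and the FB relations hold as identities. For $d=2$, the classical exponents found in \cite{VB} are replaced by a logarithmic specific heat, $\beta=1/8$, $\gamma=7/4$ and $\delta=15$.

When the Hamiltonian is made linear in the fields, the boundary changes by a quadratic polynomial and a remainder $o(t^2+h^2)$. For $d=2$ this remainder is smaller than the singular part throughout the scaling region $|h|\lesssim|t|^{15/8}$. The amplitudes $X_\pm$, $Y$ and $Y_c$ are unchanged. For that model we have not controlled the limit $h\to0$ at fixed $t$ in (\ref{r3}).

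Two further limits should be stated. First, the lattice model shares the phases of the cross-linked blend, but it is not derived from the continuum Hamiltonian of \cite{VB}. Second, the exact exponents require the weak tuned interaction. For the nearest-neighbor BEG model we have located the onset of the kink to within $O(e^{-K})$, but we have not proved that the onset is continuous. Theorem \ref{T1} reduces that question to ordinary Ising universality under a small, smooth, exponentially decaying perturbation $W$, with no competing phase left. The universality theorems that we know for $d=2$ \cite{Univ} concern correlations under finite-range perturbations, and do not cover this case.

\end{document}
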